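# The complete factorization of $k$-Schur functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lapointe and Morse showed that $k$-rectangles factor out of $k$-Schur functions, and Denton showed that a $k$-Schur function factors when its core splits. We prove that, over any field, these two rules give the factorization into irreducible polynomials. Hence every divisor of a $k$-Schur function is a $k$-Schur function up to a scalar, and we determine exactly when a product of two $k$-Schur functions is a single one. We prove the same results, including the splitting rule, in the $K$-homology of the affine Grassmannian. We also classify the one-term products in the quantum cohomology of the flag variety and the irreducible quantum Schubert polynomials.

## 1. Introduction

Fix $k\ge1$ and put $n=k+1$. Partitions $\lambda,\mu,\nu,\rho$ have all parts at most $k$, and $\mu\cup\nu$ is the union of the multisets of parts. We write $s_\lambda\in\mathbb Z[h_1,\dots,h_k]$ for the $k$-Schur function at $t=1$. We write $G_\lambda$ for the closed $k$-Schur Katalan function of [BMS]. By [IIN], $G_\lambda$ represents the structure sheaf of a Schubert variety in the $K$-homology of the affine Grassmannian of $SL_n$.

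The *boundary* of an $n$-core is the skew shape formed by its cells of hook length at most $k$. There is a unique $n$-core $\mathfrak c(\lambda)$ whose boundary has row lengths $\lambda$ [LM1]. The $k$-conjugate $\lambda^*$ is defined by $\mathfrak c(\lambda^*)=\mathfrak c(\lambda)'$.

The *rectangles* are $R_i=(i^{\,n-i})$ for $1\le i\le k$. We call $\lambda$ *reduced* if it has fewer than $n-i$ parts equal to $i$, for every $i$. (The usual term is "$k$-irreducible". We reserve "irreducible" for polynomials.)

### Previous results

Two factorization rules are known.

* **Rectangles** (Lapointe–Morse [LM2, Theorem 40]): $s_{\lambda\cup R_i}=s_\lambda s_{R_i}$.
* **Splitting** (Denton [D]): if the connected components of the boundary of $\mathfrak c(\lambda)$ have row lengths $\rho^1,\dots,\rho^r$, then $s_\lambda=s_{\rho^1}\cdots s_{\rho^r}$.

The rectangle rule has been extended to $K$-homology [T; IIN, Corollary 1.2] and to other Lie types [M, BIS]. Konvalinka [K] described splitting by residue tables and suggested that Denton's theorem should have a more elementary proof. Positive expansions for further families of products appear in [BMPS2].

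In the opposite direction, Schur functions are irreducible as polynomials in the $h_i$ [F, BRW]. This covers the case $\lambda_1+\ell(\lambda)\le n$, where $s_\lambda$ is a Schur function. To my knowledge, no general converse to the two rules has been proved, and the splitting rule has not been stated in $K$-homology.

### New results

Remove rectangles from $\lambda$ until a reduced partition $\bar\lambda$ remains. The *pieces* of $\lambda$ are the removed rectangles, with multiplicity, together with the partitions formed by the row lengths of the connected components of the boundary of $\mathfrak c(\bar\lambda)$. Call $\lambda$ *prime* if it has exactly one piece.

Let $a(\rho)$ be the smallest part of $\rho$. Define an interval of integers $I(\rho)$ and a set $M(\lambda)$ by
$$I(\rho)=[\,a(\rho)+1,\ n-a(\rho^*)\,],\qquad M(\lambda)=\bigcup_{\rho\text{ a piece of }\lambda}I(\rho).$$
The interval of a rectangle is empty. In Denton's example, $k=4$ and $\lambda=(3,2,2,1,1,1)$. The pieces are $(1,1,1)$, $(2,2)$, $(3)$, with intervals $\{2\}$, $\{3\}$, $\{4\}$.

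**Theorem A.** *Let $\mathbb F$ be any field. The following hold in $\mathbb F[h_1,\dots,h_k]$.*

1. *$s_\lambda$ is irreducible if and only if $\lambda$ is prime. For every $\lambda$, the factorization into irreducibles is $s_\lambda=\prod_\rho s_\rho$, where $\rho$ runs over the pieces of $\lambda$.*
2. *Every divisor of $s_\lambda$ is a scalar multiple of some $s_\mu$.*
3. *$s_\mu s_\nu$ is a scalar multiple of some $s_\lambda$ if and only if $M(\mu)\cap M(\nu)=\varnothing$. In that case $s_\mu s_\nu=s_{\mu\cup\nu}$.*

**Theorem B.** *All three statements hold with $G$ in place of $s$. In particular, $G_\lambda=\prod_\rho G_\rho$.*

For $w\in S_n$, let $M(w)$ be the set of positions $j$ for which some $w_iw_jw_l$ with $i<j<l$ forms a pattern $132$, $213$ or $321$.

**Corollary C.**

1. *In $QH^*(Fl_n)$, the product $\sigma_u*\sigma_v$ has exactly one term in the basis $\{q^d\sigma_w\}$ if and only if $M(u)\cap M(v)=\varnothing$. The coefficient is then $1$.*
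2. *For $w\in S_\infty$, $w\neq\mathrm{id}$, the quantum Schubert polynomial $\mathfrak S^q_w$ is reducible over $\mathbb C$ if and only if there is $c$ such that $\{w_1,\dots,w_c\}$ is an interval of integers and $w$ has both a descent $<c$ and a descent $\ge c$.*

The main new assertion is irreducibility. The product formula for $G_\lambda$ is proved by a short cancellation argument that treats $s_\lambda$ at the same time, so Denton's theorem is not used.

### Quoted results

The proofs of Theorems A and B use the following three facts. The letter $F$ stands for either $s$ or $G$.

**(Q1)** [LM1, LM2] The $s_\lambda$ form a basis of $\mathbb Z[h_1,\dots,h_k]$. The ring involution $\omega$ sends $s_\lambda$ to $s_{\lambda^*}$. Moreover $h_1s_\lambda=\sum s_\mu$, with one term for each residue mod $n$ of an addable cell of $\mathfrak c(\lambda)$. The core $\mathfrak c(\mu)$ is obtained by adding all addable cells of that residue.

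**(Q2)** [BMPS1, Theorem 2.4 and Corollary 4.8; IIN, §2.6] Let $\mathbb H$ be the linear map $z^\alpha\mapsto h_{\alpha_1}\cdots h_{\alpha_\ell}$, with $h_0=1$ and $h_r=0$ for $r<0$. For any $\ell\ge\ell(\lambda)$,
$$F_\lambda=\mathbb H\Bigg[z^\lambda\prod_{\substack{1\le i<j\le \ell\\ j-i\le k-\lambda_i}}\Big(1-\frac{y_i}{y_j}\Big)\Bigg].\tag{1}$$
Here $y_i=z_i$ for $F=s$, and $y_i=z_i-1$ for $F=G$. We expand $1/y_j$ in powers of $z_j^{-1}$. For $G$, each factor equals $(1-z_i/z_j)(1-1/z_j)^{-1}$, which is the form used in [IIN].

**(Q3)** [LM2, T, IIN] $F_{\lambda\cup R_i}=F_\lambda F_{R_i}$.

## 2. Arrays and cyclic words

We use Shi's coordinates for dominant alcoves [S]. An *array* is a family
$$A_{ij}=\lfloor x_j-x_i\rfloor\qquad(1\le i<j\le n),$$
where $x_1<\dots<x_n$ are real numbers that are distinct mod $1$. Its *word* is the cyclic word listing $1,\dots,n$ in the order in which the $x_i$ occur around $\mathbb R/\mathbb Z$. For $i<j<l$, put
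$$\varepsilon_{ijl}(A)=A_{il}-A_{ij}-A_{jl}\in\{0,1\}.$$
This equals $1$ exactly when, **reading the word from $j$, one meets $i$ before $l$**. We then call $(i,j,l)$ an *inverted triple* with *middle* $j$.

Thus an array is equivalent to its word together with its *diagonal* $(A_{i,i+1})\in\mathbb Z_{\ge0}^k$, and these can be chosen independently. Restricting an array to an interval of indices gives an array for a smaller $n$.

From now on, $M(A)$ denotes the set of middles of inverted triples. Proposition 5 shows that this agrees with the definition in the introduction. Call $A$ and $B$ *compatible*, written $A\perp B$, if $M(A)\cap M(B)=\varnothing$.

Since $\varepsilon$ is additive, whenever $A$, $B$ and $A+B$ are arrays, no triple is inverted in both $A$ and $B$, and $M(A+B)=M(A)\cup M(B)$.

### The dictionary with partitions

We use the standard abacus. For $\kappa=\mathfrak c(\lambda)$, call the integers $b_r=\kappa_r-r$ ($r\ge1$) *beads*, and the other integers *gaps*. The cells in row $r$ correspond to the gaps $g<b_r$, with hook length $b_r-g$. The core condition says that the beads are closed under subtracting $n$.

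Let $\gamma_1<\dots<\gamma_n$ be the smallest gaps in the $n$ residue classes. Cores correspond bijectively to such complete residue systems up to translation. Attach to $\lambda$ the array given by $x_i=\gamma_i/n$. This is a bijection: the word records the residues of the differences $\gamma_{i+1}-\gamma_i$ mod $n$, and the diagonal records their quotients.

We identify $\lambda$ with its array $A$. We write $s_A$, $|A|$, $\ell(A)$, $a(A)$, and $m_i(A)$ for the number of parts equal to $i$.

The part $\lambda_r$ counts the gaps strictly between $b_r-n$ and $b_r$. Hence
$$\lambda_r=\#\{i:\gamma_i<b_r\},\qquad \lambda'_i=\#\{r:b_r>\gamma_i\}=\sum_{j>i}A_{ij}.\tag{2}$$
So if $A+B$ is an array, its partition is the union of the partitions of $A$ and $B$. Restricting $A$ to $[2,n]$ deletes the first column of its partition. Also,
$$m_i(A)=(n-i)A_{i,i+1}+\sum_{l>i+1}\varepsilon_{i,i+1,l}(A).\tag{3}$$
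The last sum is less than $n-i$, so $A$ is reduced exactly when its diagonal is zero. A reduced array with $M(A)=\varnothing$ is zero.

The array $R_i$ has entry $1$ at $(p,q)$ for $p\le i<q$, and $0$ elsewhere. Adding it raises $A_{i,i+1}$ by one and preserves the word.

Conjugating the core replaces each $\gamma_i$ by $n-1-\gamma_i$. Therefore
$$A^*_{ij}=A_{n+1-j,\,n+1-i},\qquad M(A^*)=\{n+1-j:j\in M(A)\}.$$

Finally, suppose $j$ is immediately followed by $i$ in the word, so that $\gamma_i\equiv\gamma_j+1 \pmod n$. Some bead in the class of $\gamma_j$ is followed by a gap exactly when $j>i$. Moving all such beads forward replaces $(\gamma_i,\gamma_j)$ by $(\gamma_i-1,\gamma_j+1)$. This exchanges the two letters, raises $A_{ij}$ by one, and changes no other entry.

Call such an adjacent pair $ji$, with $j>i$, a *descent*. Writing $E_{ij}$ for the matrix unit, the Pieri rule in (Q1) becomes
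$$h_1s_A=\sum_{\text{descents }ji}s_{A+E_{ij}}.\tag{4}$$

## 3. Product formulas

Call $c\in[1,n-1]$ a *cut* of $A$ if its word can be written as $UV$, where $U$ is an ordering of $[1,c]$ and $V$ is an ordering of $[c+1,n]$.

**Lemma 1.** *Let $A$ be reduced.*

1. *Suppose $A$ has word $UV$ as above. Let $A^{\le c}$ and $A^{>c}$ be the reduced arrays with words $U\,(c+1)\cdots n$ and $1\cdots c\,V$. Then $A=A^{\le c}+A^{>c}$, and the two summands have middle sets $M(A)\cap[1,c]$ and $M(A)\cap[c+1,n]$.*
2. *Every $j\in[2,n-1]\setminus M(A)$ is a cut.*
3. *If $M(A)\subseteq[1,c]$, the word has the form $U\,(c+1)\cdots n$. If $M(A)\subseteq[c+1,n]$, it has the form $1\cdots c\,V$.*
4. *If $A\ne0$, then $\min M(A)=a(A)+1$ and $\max M(A)=n-a(A^*)$.*

*Proof.* (1) A triple with middle at most $c$ has at most one letter in $V$, so sorting $V$ does not affect it. After $V$ is sorted, no triple with middle greater than $c$ is inverted. The symmetric statements hold for $U$. So both sides of the asserted identity have the same $\varepsilon$ and the same diagonal.

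(2), (3) If $j\notin M(A)$, then reading from $j$ one meets all larger letters and then all smaller letters. This proves (2). Applying it successively to $j=n-1,\dots,c+1$, or to $j=2,\dots,c$, proves (3).

(4) Let $j=\min M(A)$, and let $(i,j,l)$ be inverted. By part (3), the letters $1,\dots,j-1$ are consecutive, so $(j-1,j,l)$ is inverted too. Equation (3) now shows that the smallest part is $j-1$. Apply this to $A^*$ to get the second formula. ∎

For nonzero reduced $A$ and $B$, write $A\prec B$ if $\max M(A)<\min M(B)$. Put $p=\ell(B)$ and $d=\mathfrak c(A)_1$. The *stack* of the two cores is
$$\big(\mathfrak c(B)_1+d,\ \dots,\ \mathfrak c(B)_p+d,\ \mathfrak c(A)_1,\ \mathfrak c(A)_2,\dots\big).$$

**Lemma 2.** *If $A\prec B$, then $A+B$ is a reduced array with a cut at $\max M(A)$. Its core is the stack, and the components of its boundary are those of $A$ together with those of $B$. Conversely, every reduced array with disconnected boundary is such a sum.*

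*Proof.* The first assertion follows from parts (3) and (1) of Lemma 1.

The last row and last column of a core lie in its boundary. So the smallest hook length in the upper left $p\times d$ rectangle of the stack is $a(B)+a(A^*)+1$. By Lemma 1(4), this exceeds $n$ exactly when $A\prec B$. All other hook lengths are inherited from the two cores. Thus, for $A\prec B$, the stack is a core with the stated boundary. Its bounded partition is the union, whose array is $A+B$.

Conversely, the boundary of a core contains the last cell of every row and column. If it is disconnected, the core is therefore a stack of two nonempty cores, with all hook lengths in the rectangle greater than $n$. Their bounded partitions are sub-multisets of a reduced partition, so they are reduced. The same hook computation gives $A\prec B$. ∎

The next proof is a version, for several rows at once, of the cancellation in the mirror lemma of [BMPS1].

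**Lemma 3.** *If $A\prec B$, then $F_{A+B}=F_AF_B$.*

*Proof.* We work over $\mathbb Z$ and apply (1) to $\lambda=A+B$. There are $k-\lambda_i$ beads strictly between $b_i-n$ and $b_i$. So the product in (1) runs over the pairs $i<j$ with $b_i-b_j<n$. Call these pairs *near*.

Put $p=\ell(B)$ and $N=a(A^*)<n$. From the stack,
$$b_{p+s}=b_{p+1}-s+1\quad(1\le s\le N),\qquad b_p-b_{p+1}\ge n-N+1.$$
For $r\ge0$, let the *group* $X_r$ consist of the $N$ consecutive rows with beads $b_{p+s}-rn$, $1\le s\le N$. Denote their $y$-variables by $y_{r,s}$. Choose $\ell$ in (1) to be the last row of $X_q$, with $q$ large.

For $i\le p$ and $s\ge1$, we have $b_i-b_{p+s}\ge(p-i)+n-N+s$. So row $p+s$ is near at most $\max(N-s,0)$ of the first $p$ rows.

Expand the factors of (1) with $i\le p<j$. The map $\mathbb H$ is multiplicative on disjoint sets of variables, so the term $1$ contributes $F_BF_A$. Let $W$ be the product of the factors in (1), including the powers $z_j^{\lambda_j}$, that involve only rows $>p$. It remains to prove
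$$\mathbb H\Big[W\prod_{s=1}^N y_{0,s}^{-\eta_{0,s}}\Big]=0\quad\text{if }0\le\eta_{0,s}\le N-s\text{ and }\sum_s\eta_{0,s}>0.\tag{5}$$

By (2), $\lambda$ is constant on each group. A row in $(p,\ell]$ outside the groups has its bead in a different residue class from all beads of the groups. It is therefore near either all or none of the rows of any given group. Rows in the same group are near. Rows $(r,s)$ and $(r+1,s')$ are near exactly when $s'<s$, and rows in nonadjacent groups are not near. Hence
$$W=W_0\ \prod_{r=0}^{q}\prod_{s<s'}\Big(1-\frac{y_{r,s}}{y_{r,s'}}\Big)\ \prod_{r=0}^{q-1}\prod_{s'<s}\Big(1-\frac{y_{r,s}}{y_{r+1,s'}}\Big),$$
where $W_0$ is symmetric in the variables of each group.

Expand the last double product. The expression inside (5) becomes a signed sum of terms
$$W_0\prod_{r=0}^q\Big(\prod_{s<s'}(y_{r,s'}-y_{r,s})\prod_s y_{r,s}^{\,e_{r,s}}\Big),\qquad e_{r,s}=\zeta_{r,s}-\eta_{r,s}-(s-1).$$
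Here $\zeta$ records numerators and $\eta$ records denominators, so
$$0\le\zeta_{r,s}\le s-1,\qquad 0\le\eta_{r,s}\le N-s,\qquad \sum_s\zeta_{r,s}=\sum_s\eta_{r+1,s}\ \ (r<q),\qquad \zeta_{q,s}=0.$$
In particular $e_{r,s}\in[1-N,0]$.

Suppose the $N$ exponents in every group were distinct. They would then be a permutation of $0,-1,\dots,1-N$, which gives $\sum_s\zeta_{r,s}=\sum_s\eta_{r,s}$ for every $r$. This forces $\sum_s\eta_{0,s}=\sum_s\zeta_{q,s}=0$, a contradiction.

So each term has two equal exponents in some group, and changes sign when those two variables are exchanged. Since $\mathbb H$ is invariant under permutations of the variables, it kills the term. ∎

**Lemma 4.** *The pieces of an array $K$ are prime and pairwise compatible, their sum is $K$, and $F_K=\prod_\rho F_\rho$.*

*Proof.* Remove the rectangles using (Q3); they have empty middle sets. Then apply the converse part of Lemma 2 and Lemma 3 repeatedly. ∎

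**Proposition 5.** *If $\rho$ is prime, then $M(\rho)=I(\rho)$. If $A\perp B$, then $A+B$ is an array whose pieces are those of $A$ together with those of $B$, and $F_{A+B}=F_AF_B$.*

*Proof.* The first claim is clear for rectangles. For a reduced prime $\rho$, Lemma 1(4) identifies the minimum and maximum of $M(\rho)$. An integer between them and outside $M(\rho)$ would be a cut. Lemma 1(1) and Lemma 2 would then disconnect the boundary.

If $A\perp B$, the middle sets of the nonrectangular pieces of $A$ and $B$ are therefore pairwise disjoint intervals. Add these pieces from left to right using Lemma 2, then add the rectangles. Lemma 4 gives the product formula. ∎

## 4. Anchored arrays

Assume $n\ge3$ and put $E=E_{1n}$, the array of the partition $(1)$. Call $A$ *anchored* if $n$ is immediately followed by $1$ in its word. Equivalently, no triple $(1,j,n)$ is inverted.

We write the word of an anchored array linearly, beginning with $1$ and ending with $n$. Then $j\notin M(A)$ exactly when all smaller letters lie to the left of $j$ and all larger letters lie to its right. Equation (4) reads
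$$s_{A+E}=h_1s_A-t_A,\qquad t_A=\sum s_{A+E_{ij}},\tag{6}$$
where the sum is over the descents $ji$ of the linear word. These satisfy $1<i<j<n$. The sum is nonempty if $A$ is reduced and nonzero.

**Lemma 6.** *Suppose $P$, $Q$ and $P+Q$ are arrays. Suppose the restrictions of $P$ and $Q$ to $[1,n-1]$ are compatible, and likewise for $[2,n]$. Then either $P\perp Q$ or, after possibly exchanging $P$ and $Q$,*
$$P=A+E,\qquad Q=B,\qquad\text{with $A,B$ anchored and }A\perp B.$$

*Proof.* Let $j\in M(P)\cap M(Q)$. We claim that in one of the two arrays, $(1,j,n)$ is the only inverted triple with middle $j$.

Otherwise each array has an inverted triple with middle $j$ other than $(1,j,n)$. These two triples cannot both lie in $[1,n-1]$, nor both in $[2,n]$. So we may assume that $(1,j,l)$ is inverted in $P$ and $(i,j,n)$ is inverted in $Q$, where $1<i<j<l<n$.

By compatibility of the restrictions, $(i,j,l)$ is inverted in neither array. Reading from $j$, we therefore meet $1,l,i$ in this order in $P$, and $l,i,n$ in this order in $Q$. The triple $(1,j,n)$ is not inverted in both arrays, so in one of them we meet $n$ before $1$.

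* If this happens in $P$, the order there is $n,1,l,i$. Then $(i,l,n)$ is inverted in both arrays.
* If it happens in $Q$, the order there is $l,i,n,1$. Then $(1,i,l)$ is inverted in both arrays.

Both are impossible, which proves the claim. Note that we used only the compatibility of the restrictions and the absence of a common inverted triple.

Say the claim holds for $P$. Reading its word from $j$, we meet $1$ before $n$, all letters of $[j+1,n-1]$ before $1$, and all letters of $[2,j-1]$ after $n$. So $1$ is immediately followed by $n$. Every triple $(1,j',n)$ is then inverted in $P$, and hence $B=Q$ is anchored.

Exchanging the adjacent letters $1,n$ changes exactly these triples, as does subtracting $E$. So $A=P-E$ is an anchored array. The claim applies also to the pair $A,B$. Both are anchored, so they have no common middle. ∎

**Lemma 7.** *If $A$ and $B$ are anchored and compatible, then*
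$$s_{A+B+E}=h_1s_As_B-t_As_B-s_At_B.$$

*Proof.* The linear word of $A$ is obtained from $12\cdots n$ by permuting letters within each maximal interval of $M(A)$. The same holds for $B$. For $1<i<j$, the letter $j$ lies to the left of $i$ exactly when $\varepsilon_{1ij}=1$. By additivity, the word of the anchored array $A+B$ is obtained by performing both sets of permutations. Its linear descents are therefore the disjoint union of those of $A$ and those of $B$.

If $ji$ is a linear descent of $A$, exchanging its letters shows that $M(A+E_{ij})\subseteq M(A)$. Proposition 5 gives $s_{A+B+E_{ij}}=s_{A+E_{ij}}s_B$. The same holds with $A$ and $B$ exchanged. Thus $t_{A+B}=t_As_B+s_At_B$, and (6) finishes the proof. ∎

**Lemma 8.** *If $B$ is anchored, reduced and nonzero, then $h_1$ does not divide $s_{B+E}$ over $\mathbb F$.*

*Proof.* Suppose $s_{B+E}=h_1g$, and let $\mathcal S$ be the set of arrays occurring in the $k$-Schur expansion of $g$.

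For any $C$, exactly one term of $h_1s_C$ in (4) changes the first row of the array. Its index is $C^+=C\cup(1)$. The map $C\mapsto C^+$ is injective, and $B^+=B+E$.

Take any $C\in\mathcal S$ whose restriction to $[2,n]$ is entrywise minimal among the restrictions of elements of $\mathcal S$. Suppose $s_{C^+}$ occurs in $h_1s_D$ with $D\in\mathcal S$. Then $D\le C^+$ entrywise. By minimality, $D$ and $C^+$ agree on $[2,n]$, so $D^+=C^+$ and $D=C$. Thus $s_{C^+}$ does not cancel in $h_1g$, and $C=B$.

It follows that every $D\in\mathcal S$ satisfies $D\ge B$ on $[2,n]$. Since $B^*$ is anchored and $E^*=E$, applying $\omega$ gives $D\ge B$ on $[1,n-1]$ as well. For the remaining entry,
$$D_{1n}\ge D_{12}+D_{2n}\ge B_{12}+B_{2n}=B_{1n}.$$
As $|D|=|B|$, we get $D=B$. So $g$ is a scalar multiple of $s_B$. This contradicts (6), because the sum $t_B$ is nonempty. ∎

## 5. Irreducibility

### Homogenization

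We use two gradings: $h_i$ has *degree* $1$ and *weight* $i$. By (1), $s_\lambda$ equals $h_\lambda$ plus a combination of $h_\mu$ with $\mu$ strictly dominating $\lambda$, so that $\ell(\mu)\le\ell(\lambda)$. This unitriangularity gives
$$\deg\sum_C c_Cs_C=\max\{\ell(C):c_C\ne0\}.\tag{7}$$

From now on, treat $h_0$ as a variable of degree $1$ and weight $0$. Put $\hat f=h_0^{\deg f}f(h_1/h_0,\dots,h_k/h_0)$ and $S_A=\hat s_A$. For a polynomial $X$, write $X^\circ=X|_{h_0=0}$.

Let $S'_A$ be the homogenized $(k-1)$-Schur function of $A|_{[2,n]}$, written in the variables $h_1,\dots,h_k$ in place of $h_0,\dots,h_{k-1}$. Similarly, let $S''_A$ be the homogenized $(k-2)$-Schur function of $A|_{[3,n]}$, in the variables $h_2,\dots,h_k$. Then $h_1\nmid S'_A$ and $h_2\nmid S''_A$, and
$$S_A^\circ=h_1^{m_1(A)}S'_A,\qquad S'_A|_{h_1=0}=h_2^{m_2(A)}S''_A.\tag{8}$$

To see this, note that $S_A$ is given by (1) with $\ell=\ell(A)$ and $h_0$ kept as a variable. Subtracting $1$ from $k$ and from all $\ell$ parts does not change the index set of the product. So setting $h_0=0$ and shifting the variables gives formula (1) for $A|_{[2,n]}$, padded with $m_1(A)$ zeros. This proves the first identity. The second is the first applied to $A|_{[2,n]}$. (The same observation underlies the shift invariance of [BMPS1].)

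### The induction

We prove the following statement by induction on $n$.

**$(\mathrm H_n)$** *If $s_K=fg$ over $\mathbb F$, then $f=c\,s_P$ and $g=c^{-1}s_Q$ for a scalar $c$ and arrays $P\perp Q$ with $K=P+Q$.*

This statement implies that **$s_A$ and $s_B$ are coprime whenever $A$ and $B$ are reduced and compatible**. Indeed, a common divisor is a scalar multiple of $s_C$, where $C$ is a summand of both arrays. Then $C$ is reduced and $M(C)=\varnothing$, so $C=0$. The homogenizations are then coprime too.

For $n=2$, every $s_K$ is a power of $h_1$ and all middle sets are empty, so $(\mathrm H_2)$ holds.

Let $n\ge3$, and assume the statement for smaller values. By Lemma 4, Proposition 5 and unique factorization, it suffices to show that $s_K$ is irreducible when $K$ is prime. Suppose instead that $s_K=fg$ with $f$ and $g$ nonconstant. Both are homogeneous in weight.

**Step 1: the leading terms of $f$ and $g$ give a decomposition of $K$.**

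By (8), $\hat f^\circ\hat g^\circ=h_1^{m_1(K)}S'_K$. Apply $(\mathrm H_{n-1})$ and rescale $f$ and $g$. An array is determined by its restriction to $[2,n]$ and its value of $m_1$, and these can be chosen freely. So there are arrays $P,Q$ with
$$\hat f^\circ=S_P^\circ,\qquad \hat g^\circ=S_Q^\circ,\tag{9}$$
whose restrictions to $[2,n]$ are compatible and sum to $K|_{[2,n]}$. By (7), $f$ is $s_P$ plus terms $s_C$ with $\ell(C)<\ell(P)$, and similarly for $g$. Also $\ell(P)+\ell(Q)=\ell(K)$.

Put $\ell^*(C)=\ell(C^*)$, and apply the same argument to $s_{K^*}=\omega(f)\,\omega(g)$. It shows that $f$ and $g$ have unique terms $s_{\tilde P}$ and $s_{\tilde Q}$ with maximal $\ell^*$, and that $\ell^*(\tilde P)+\ell^*(\tilde Q)=\ell^*(K)$. The restrictions of $\tilde P$ and $\tilde Q$ to $[1,n-1]$ are compatible and sum to $K|_{[1,n-1]}$.

The difference $s_K-s_Ps_Q$ has degree less than $\ell(K)$, so $s_K$ occurs in $s_Ps_Q$. Applying $\omega$ and (7) gives
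$$\ell^*(K)\le\ell^*(P)+\ell^*(Q)\le\ell^*(\tilde P)+\ell^*(\tilde Q)=\ell^*(K).$$
By uniqueness, $P=\tilde P$ and $Q=\tilde Q$. So $K$ and $P+Q$ agree in every entry except possibly $(1,n)$. Since $|K|=|P|+|Q|$, they agree there too. Thus $K=P+Q$, both summands are nonzero, and Lemma 6 applies.

**Step 2: reduction to two nonzero anchored arrays.**

Since $K$ has only one piece, Proposition 5 shows that $P$ and $Q$ are not compatible. In particular $M(K)\neq\varnothing$, so $K$ is not a rectangle and is therefore reduced. By Lemma 6, we may assume
$$P=A+E,\qquad Q=B\neq0,$$
where $A$ and $B$ are anchored, reduced and compatible. The existence of such a $B$ forces $n\ge4$.

If $A=0$, then $f$ has weight $1$, so $f=h_1$. This contradicts Lemma 8. Hence $A\ne0$.

**Step 3: comparison to first order in $h_0$.**

Let $T_A=\sum S_{A+E_{ij}}$, summed as in (6). Since $i>1$ in every term, $T_A$ has degree $\ell(A)$ and weight $|A|+1$. Define $T_B$ likewise. For $C\in\{A,B\}$,
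$$m_1(C)=0\quad\Longrightarrow\quad T_C|_{h_0=h_1=0}\ne0.\tag{10}$$
Indeed, the sum is nonempty, and its partitions are distinct and have no part $1$. If $\mu$ is minimal among them in dominance order, then $h_\mu$ has coefficient $1$ in $T_C$.

By Lemma 7,
$$S_K=h_1S_AS_B-h_0(T_AS_B+S_AT_B).$$
By (6) and (9), we can write $\hat f=h_1S_A+h_0u$ and $\hat g=S_B+h_0v$. Here $u$ is homogeneous of degree $\ell(A)$ and weight $|A|+1$. The equation $S_K=\hat f\hat g$ becomes
$$(u+T_A)S_B+(h_1v+T_B)S_A+h_0uv=0.\tag{11}$$

By (3), $m_1(A)>0$ implies $2\in M(A)$, and likewise for $B$. So at most one of $m_1(A)$ and $m_1(B)$ is positive. Also $S'_A$ and $S'_B$ are coprime by $(\mathrm H_{n-1})$. Hence $S_A^\circ$ and $S_B^\circ$ are coprime.

Setting $h_0=0$ in (11) now shows that $S_A^\circ$ divides $(u+T_A)^\circ$. These are homogeneous of the same degree and different weights, so $(u+T_A)^\circ=0$. Then $(h_1v+T_B)^\circ=0$ as well. Write
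$$u+T_A=h_0u_1,\qquad h_1v+T_B=h_0v_1.$$
Equation (11) becomes $u_1S_B+v_1S_A+uv=0$. Multiply by $h_1$ and set $h_0=0$ to obtain
$$h_1u_1^\circ S_B^\circ+h_1v_1^\circ S_A^\circ+T_A^\circ T_B^\circ=0.\tag{12}$$
Moreover $h_1$ divides $T_B^\circ$. By (10), $b:=m_1(B)$ is positive.

**Step 4: the contradiction.**

Since $b>0$, equation (3) shows that some letter greater than $2$ lies to the left of $2$ in the linear word of $B$. Hence $2\in M(B)$. Also $3\in M(B)$, since otherwise the word would begin with $123$. By compatibility, $2,3\notin M(A)$, so $m_1(A)=m_2(A)=0$. By (8),
$$S_A^\circ|_{h_1=0}=S''_A.$$

The letter just before $2$ in the word of $B$ is not $1$. So exactly one term $S_{B+E_{ij}}$ of $T_B$ has $i=2$. That term turns a part $1$ into a part $2$, and leaves the restriction to $[3,n]$ unchanged. All other terms still have $b$ parts equal to $1$. By (8),
$$S_B^\circ\equiv0,\qquad T_B^\circ\equiv h_1^{b-1}h_2^{m_2(B)+1}S''_B\pmod{h_1^b}.$$

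Since $h_1\nmid S_A^\circ$, equation (12) shows that $h_1^{b-1}$ divides $h_1v_1^\circ$. Divide (12) by $h_1^{b-1}$ and set $h_1=0$. With $\bar T_A=T_A|_{h_0=h_1=0}$, we find that
$$S''_A\quad\text{divides}\quad \bar T_A\,h_2^{m_2(B)+1}S''_B.$$
The polynomial $S''_A$ is coprime to $h_2$, and it is coprime to $S''_B$ by $(\mathrm H_{n-2})$. So it divides $\bar T_A$, which is nonzero by (10).

Both polynomials have degree $\ell(A)$, so they are proportional. But their weights are $|A|$ and $|A|+1$. This contradiction shows that $s_K$ is irreducible, and proves $(\mathrm H_n)$. ∎

### Proofs of Theorems A and B

We have shown that $s_\rho$ is irreducible for every prime $\rho$. With Lemma 4, this gives Theorem A(1). Parts (2) and (3) follow from $(\mathrm H_n)$ and Proposition 5.

By (1), the component of highest weight of $G_\lambda$ is $s_\lambda$. A nontrivial factorization of $G_\rho$ would therefore give one of $s_\rho$. So $G_\rho$ is irreducible for prime $\rho$, and Lemma 4 gives part (1) for $G$.

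A divisor of $G_\lambda$ is then, up to a scalar, a product over some of the pieces of $\lambda$. By Proposition 5, this product is a single $G_\mu$, which gives part (2). In part (3), sufficiency is Proposition 5. Necessity follows from Theorem A(3) by taking components of highest weight. ∎

## 6. Proof of Corollary C

We work over $\mathbb C$ and use Peterson's isomorphism in the explicit form of Lam and Shimozono [LS, Theorem 1 and §§5–6]. It is a ring isomorphism
$$\Phi:QH^*(Fl_n)[q_1^{-1},\dots,q_k^{-1}]\longrightarrow\mathbb C[h_1,\dots,h_k][s_{R_1}^{-1},\dots,s_{R_k}^{-1}]$$
satisfying
$$\Phi(q_i)=\frac{s_{R_{i-1}}s_{R_{i+1}}}{s_{R_i}^2},\qquad \Phi(\sigma_w)=\frac{s_{\lambda(w)}}{\prod_{i\in\operatorname{Des}(w)}s_{R_i}},$$
where $s_{R_0}=s_{R_n}=1$. If $d_i$ counts the descents of $w$ before position $i$, and $\chi$ denotes the indicator of a condition, then
$$\lambda(w)'_i=\sum_{j>i}\big(d_j-d_i-\chi(w_i>w_j)\big).$$

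By (2), $\lambda(w)$ is the array given by $x_i=d_i+w_i/n$. It is reduced and has word $w^{-1}(1)\cdots w^{-1}(n)$. Consequently $M(\lambda(w))=M(w)$.

By (Q1) and (Q3), the elements $s_\nu\prod_i s_{R_i}^{e_i}$, with $\nu$ reduced and $e\in\mathbb Z^k$, form a basis of the target. The isomorphism $\Phi$ maps the basis $\{q^d\sigma_w:d\in\mathbb Z^k\}$ into this basis, and hence onto it.

**Part (1).** This follows from Theorem A(3) after clearing denominators, since adjoining rectangles does not change $M$.

**Part (2).** By [FGP], the polynomials $\mathfrak S^q_w$ do not depend on $n$, represent the classes $\sigma_w$, and form a $\mathbb Z[q]$-basis of $\mathbb Z[x,q]$. They are homogeneous for $\deg x_i=1$ and $\deg q_i=2$.

Regard $w$ as an element of $S_n$ with $n$ large, so that $w_n=n$. Then $c$ is a cut of $\lambda(w)$ exactly when $\{w_1,\dots,w_c\}$ is an interval of integers.

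For such a $c$, let $u\in S_c\subset S_n$ have the same relative order as $w_1\cdots w_c$. Let $v$ be obtained from $w$ by sorting its first $c$ entries. Comparing words gives $\lambda(u)=\lambda(w)^{\le c}$ and $\lambda(v)=\lambda(w)^{>c}$. The descents of $u$ are the descents of $w$ that are $<c$, and the descents of $v$ are the remaining ones.

Proposition 5 gives $\sigma_w=\sigma_u*\sigma_v$ for all large $n$. Expanding in the quantum Schubert basis shows that $\mathfrak S^q_w=\mathfrak S^q_u\mathfrak S^q_v$. Under the stated condition on descents, both factors are nonconstant.

Now suppose that no $c$ satisfies the condition. Then at every cut one of $u,v$ is the identity. The array $\lambda(w)$ is nonzero, so by Lemma 2 it is prime.

Suppose $\mathfrak S_w^q=fg$; both factors are homogeneous. Take $n$ large, with $n-1>\ell(w)$. By Theorem A, $\Phi(\sigma_w)$ is an irreducible polynomial times a unit. So one factor, say $\Phi(f)$, is a unit.

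The $s_{R_i}$ are irreducible, so $\Phi(f)$ is a scalar times a Laurent monomial in them. Hence the class of $f$ is a nonzero scalar multiple of some $q^d\sigma_z$ with $\lambda(z)=0$. Thus $z$ is a cyclic shift. Also $d\ge0$, because $f$ is a polynomial.

A nontrivial cyclic shift has length at least $n-1>\deg f$, so $z=\mathrm{id}$. No $q_i$ divides $\sigma_w$ in $QH^*(Fl_n)$, so $d=0$. Therefore $f$ has degree $0$, and $\mathfrak S^q_w$ is irreducible. ∎
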